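# ONE END IN THE WIRED MINIMAL SPANNING FOREST: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

Lyons, Peres and Schramm proved that on a unimodular quasi-transitive graph with no infinite cluster at criticality, every tree of the wired minimal spanning forest has one end a.s. They also proved that the forest has expected degree 2 on every unimodular transitive graph. We give short proofs of both statements, using only the Mass-Transport Principle and elementary probability. The main observation is that once a tree meets an infinite $s$-cluster, all its bi-infinite paths have labels below $s$.

**1. Introduction.** Give the edges of an infinite, connected, locally finite graph $G=(\mathsf V,\mathsf E)$ independent labels $U(e)$, uniform in $[0,1]$. Discard an edge if its endpoints are joined by a path of smaller labels, or if they are the starting points of two disjoint infinite paths of smaller labels. What remains is the *wired minimal spanning forest* $\mathfrak F$. The same labels define Bernoulli($p$) percolation for all $p$ at once: let $G[p]$ be the spanning subgraph formed by the edges with $U(e)<p$. Write $p_c$ for the infimum of those $p$ for which $G[p]$ a.s. has an infinite cluster. The condition $\theta(p_c)=0$ means that a.s. $G[p_c]$ has none.

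A *ray* is a one-way infinite simple path, and two rays in a tree define the same *end* if they differ in finitely many vertices. We call $G$ *transitive* if $\mathrm{Aut}(G)$ has one orbit on $\mathsf V$, *quasi-transitive* if it has finitely many, and *unimodular* if its left Haar measure is right invariant. Our subject is Theorem 1.1 of Lyons, Peres and Schramm [12], whose second part extends a result of Alexander [3] for $\mathbb Z^d$:

THEOREM 1.1 (One end). *Suppose that $G$ is quasi-transitive and unimodular.*

(a) *When $G$ is transitive, $\mathbf E[\deg_{\mathfrak F}v]=2$ for every vertex $v$.*

(b) *When $\theta(p_c)=0$, a.s. every tree of $\mathfrak F$ has exactly one end.*

See Theorem 3.1 for part (b) and Theorem 4.1 for part (a). Each is slightly stronger than required, and neither uses the other.

The proof in [12] starts from invasion percolation and a theorem of Häggström, Peres and Schonmann [10], which together single out an end in each tree. This gives the expected degree; [4] is needed to remove the hypothesis on $\theta(p_c)$ for nonamenable graphs, and amenable graphs are treated separately. Theorem 7.2 of [5] then bounds the number of ends by two, and a study of the labels along the trunk excludes two-ended trees. A further construction reduces quasi-transitive graphs to the transitive case. Aldous and Lyons [1], Section 7, extended the theorem to unimodular random networks by a variant of this argument, which also passes through two-ended trees and their trunks.

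We exclude all bi-infinite paths at once, by Lemma 3.2. This removes the need for invasion trees, for the theorem relating degree to ends, for the distinction between amenable and nonamenable graphs, and for the reduction to a transitive action.

The one fact about percolation that we need is that no infinite cluster is born after $p_c$ (Lemma 3.3). It is due to Häggström and Peres [9]. We prove it in full, by applying their method of nearest points and sprinkling to *ponds*, a notion borrowed from invasion percolation (see [7]). The closing step, which forces the labels of a bi-infinite path down to $p_c$, is in the spirit of the trunk arguments of [1] and [12].

That the expected degree can be found without percolation theory goes back to Aldous and Steele [2]; see also [1]. Our proof of (a) writes the familiar count of components in Kruskal's algorithm as a mass transport. The same count, through the expected reciprocal size of a cluster, underlies the matroid treatment of wired forests by Bérczi, Borbényi, Lovász and Tóth [6].

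**2. Background: clusters and mass transport.** From now on, $G$ is quasi-transitive and unimodular. We discard a null event so that the labels are distinct and lie in $(0,1)$. For $s\in[0,1]$, let $C_s(v)$ be the vertex set of the cluster of $v$ in $G[s]$, and put
$$A_s:=\{v\in\mathsf V;\ C_s(v)\text{ is infinite}\}.$$
These sets increase with $s$, and $A_1=\mathsf V$. Since every infinite cluster contains a ray from each of its vertices, the definition of $\mathfrak F$ says that

(2.1) *$e\in\mathfrak F$ iff the endpoints of $e$ lie in different clusters of $G[U(e)]$, at least one of which is finite.*

The largest edge of a cycle fails this test, so $\mathfrak F$ is a forest. The least edge leaving a finite nonempty set of vertices passes it, so all trees of $\mathfrak F$ are infinite. Hence a tree of $\mathfrak F$ has exactly one end iff it contains no bi-infinite simple path.

We use the Mass-Transport Principle (see [8]; [5], Section 3; or [11], Chapter 8) in the following form. Let $o_1,\dots,o_k$ represent the orbits of $\mathrm{Aut}(G)$ on $\mathsf V$. There are weights $a_1,\dots,a_k>0$ with sum 1 such that
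$$\sum_{i}a_i\sum_{x\in\mathsf V}f(o_i,x)=\sum_{i}a_i\sum_{x\in\mathsf V}f(x,o_i)\tag{2.2}$$
whenever $f:\mathsf V\times\mathsf V\to[0,\infty]$ satisfies $f(\gamma x,\gamma y)=f(x,y)$ for all $\gamma\in\mathrm{Aut}(G)$. A *transport* is a measurable rule that uses the labels to send nonnegative mass between vertices and that commutes with automorphisms. Taking $f(x,y)$ to be the expected mass sent from $x$ to $y$ shows that

(2.3) *if each vertex sends total mass at most 1 in a transport, then a.s. each vertex receives finite mass.*

**3. Ends.** The following result implies Theorem 1.1(b), because a bi-infinite simple path in $G[p_c]$ lies in an infinite critical cluster.

THEOREM 3.1 (Bi-infinite paths are critical). *A.s., every bi-infinite simple path in $\mathfrak F$ is contained in $G[p_c]$.*

The proof rests on two lemmas. The first concerns the forest.

LEMMA 3.2. *Fix $s\in[0,1]$. A.s., if a tree $T$ of $\mathfrak F$ meets $A_s$, then every bi-infinite simple path in $T$ is contained in $G[s]$.*

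PROOF. Let $S$ be the set of vertices of $T$ in $A_s$. Take distinct $x,y\in S$, and let $e$ be the largest edge on the path of $T$ between them. If $U(e)\ge s$, then $G[U(e)]$ contains the rest of this path, as well as the infinite $s$-clusters of $x$ and $y$. Both endpoints of $e$ then lie in infinite clusters of $G[U(e)]$, contrary to (2.1). Therefore,

(3.1) *the path of $T$ between any two vertices of $S$ lies in $G[s]$.*

In particular, all vertices of such a path belong to $A_s$, so $S$ spans a subtree of $T$.

In every tree that meets $A_s$, let each vertex send unit mass to the nearest vertex of this subtree, with distance measured in the tree. All vertices in one component of $T\setminus S$ send their mass to the same place. By (2.3), a.s. all these components are finite, so every ray in $T$ visits $S$ infinitely often. Each edge of a bi-infinite simple path in $T$ thus lies between two vertices of $S$, and (3.1) applies. $\square$

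The second lemma concerns only percolation.

LEMMA 3.3 (No late births [9]). *A.s., $A_t=\bigcup_{s<t}A_s$ for all $t\in(p_c,1]$ simultaneously.*

PROOF. For a vertex $v$ of a subgraph $H$ of $G$, consider the clusters of $v$ in $H\cap G[s]$ for $s\in[0,1]$. Call the union of the finite ones the *pond of $v$ in $H$*. It depends only on $H$ and the labels in $H$. The ponds in $G$ partition $\mathsf V$, since $u\in C_s(v)$ implies $C_{s'}(u)=C_{s'}(v)$ for all $s'\ge s$.

Fix rationals $p,q$ with $p_c<p<q<1$, an integer $r\ge1$ and a vertex $v$. A.s. $A_p\neq\varnothing$. Let $H$ be the subgraph induced by the vertices whose distance in $G$ from $A_p$ is at least $r$. Let $X$ be the set of vertices in the pond of $v$ in $H$ whose distance from $A_p$ is exactly $r$, with $X:=\varnothing$ if $v\notin H$. We claim that a.s.:

(i) on each infinite pond in $G$, the distance to $A_p$ attains its minimum infinitely often;

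(ii) if $X$ is infinite, then $X$ meets $A_q$.

For (i), in each pond with only finitely many minimizers, let every vertex divide unit mass equally among them. By (2.3), such a pond is finite.

For (ii), condition on $G[p]$, which determines $H$, and then on the labels in $H$, which determine $X$. The edges not in $H$ still have independent labels, each either below $p$ or uniform on $[p,1]$. So each of them is in $G[q]$ with probability at least $q-p$. If $X$ is infinite, choose infinitely many of its vertices at mutual distances greater than $2r$, and join each to $A_p$ by a path of length $r$. These paths are disjoint and use no edge of $H$. Hence they lie in $G[q]$ independently, each with probability at least $(q-p)^r$. A.s. one of them does, and its starting point is then in $A_q$.

Assume now that (i) and (ii) hold for all of the countably many choices of $p,q,r,v$. Suppose that for some $t>p_c$, a vertex $v$ lies in $A_t$ but in no $A_s$ with $s<t$. Then
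$$W:=C_t(v)=\bigcup_{s<t}C_s(v)$$
is infinite, is the pond of $v$ in $G$, and is disjoint from $A_s$ for every $s<t$. Choose rationals $p,q$ with $p_c<p<q<t$, and let $r\ge1$ be the distance from $W$ to $A_p$. The corresponding induced subgraph $H$ contains $W$, so for every $s\le t$ the cluster of $v$ in $H\cap G[s]$ is $C_s(v)$. Thus $W$ is also the pond of $v$ in $H$. By (i), $X$ is infinite, and by (ii), $W$ meets $A_q$. This is a contradiction. $\square$

PROOF OF THEOREM 3.1. A.s., Lemma 3.2 holds for all rational $s$, Lemma 3.3 holds, and no label equals $p_c$. Let $\mathcal P$ be a bi-infinite simple path in a tree $T$ of $\mathfrak F$, and put
$$t:=\inf\{s\in[0,1];\ T\text{ meets }A_s\}.$$
By Lemma 3.2, all labels on $\mathcal P$ are at most $t$. At most one of them equals $t$, so $\mathcal P$ contains a ray in $G[t]$. Thus $T$ meets $A_t$, although it meets no $A_s$ with $s<t$. Lemma 3.3 forces $t\le p_c$, whence $\mathcal P\subset G[p_c]$. $\square$

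**4. Expected degree.** Theorem 1.1(a) is the case $k=1$ of the next result, in which $o_i$ and $a_i$ are as in (2.2).

THEOREM 4.1 (Degree two). *We have $\sum_i a_i\,\mathbf E[\deg_{\mathfrak F}o_i]=2$.*

PROOF. For a vertex $v$ and an edge $e$, let $C^-$ and $C^+$ be the clusters of $v$ in $G[U(e)]$ and in $G[U(e)]\cup\{e\}$, respectively. With $1/\infty:=0$, set
$$m(v,e):=\frac1{|C^-|}-\frac1{|C^+|}\ \ge 0.$$

First fix $e$. If its endpoints lie in the same cluster of $G[U(e)]$, then $m(\cdot,e)=0$ and $e\notin\mathfrak F$. If they lie in different clusters $K$ and $L$, then (2.1) gives
$$\sum_v m(v,e)=\mathbf 1_{\{|K|<\infty\}}+\mathbf 1_{\{|L|<\infty\}}-\mathbf 1_{\{|K\cup L|<\infty\}}=\mathbf 1_{\{e\in\mathfrak F\}}.$$

Next fix $v$, and put $K_0:=\{v\}$. As long as $K_n$ is finite, let $e_n$ be the least edge leaving $K_n$, and let $K_{n+1}$ be the cluster of $v$ in $G[U(e_n)]\cup\{e_n\}$. As $s$ increases, $C_s(v)$ stays equal to $K_n$ until $s$ passes $U(e_n)$, and then becomes $K_{n+1}$. The sizes $|K_n|$ increase strictly, so they either reach $\infty$ or tend to it, and every finite $C_s(v)$ is one of the $K_n$. Hence $m(v,e)$ vanishes unless $e$ is some $e_n$, and
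$$\sum_e m(v,e)=\sum_n\Bigl(\frac1{|K_n|}-\frac1{|K_{n+1}|}\Bigr)=1.$$

Now let each $v$ send mass $m(v,e)/2$ to each endpoint of each edge $e$. Every vertex sends mass 1 and receives half its degree in $\mathfrak F$. Apply (2.2). $\square$

**5. Concluding remarks and questions.** Independence of the labels plays no role in Lemma 3.2 or Theorem 4.1. Both hold for any automorphism-invariant random labeling with distinct values in $(0,1)$.

A recent preprint [13] announces that $\theta(p_c)=0$ on every quasi-transitive graph with $p_c<1$. Given that result, which we have not used, the hypothesis of Theorem 1.1(b) is equivalent to $p_c<1$.

Lemma 3.3 is known for all quasi-transitive graphs [10]. Thus Theorem 3.1 would extend to nonunimodular graphs, the subject of Question 6.5 of [12], if the following question had a positive answer.

QUESTION 5.1. Does Lemma 3.2 hold on every quasi-transitive graph?
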